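# Douglas–Rachford under Slater's condition: finite termination without polyhedrality, and an accelerated rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bauschke, Dao, Noll and Phan proved that the Douglas–Rachford algorithm terminates when an affine subspace meets the interior of a polyhedron. We prove that the polyhedron can be replaced by any closed convex set in any Hilbert space. The number of steps is polynomial in the codimension of the subspace and the Slater condition number $\kappa$. For two arbitrary closed convex sets satisfying Slater's condition, we show that the unmodified algorithm converges superlinearly and halves its error every $O(\kappa)$ steps, whereas alternating projections can need order $\kappa^2$ steps. In finite dimensions the algorithm terminates whenever one of the two sets is polyhedral, but it need not terminate for two discs.

## 1. Introduction

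Let $A,B$ be closed convex subsets of a real Hilbert space $H$, with projectors $P_A,P_B$ and reflectors $R_A=2P_A-I$, $R_B=2P_B-I$. The Douglas–Rachford (DR) algorithm [11] is
$$z_{n+1}=Tz_n,\qquad T=I-P_A+P_BR_A=\tfrac12(I+R_BR_A).$$
We say that it *terminates* if $z_n\in A\cap B$ for some $n$. The sequence is constant from then on.

*Slater's condition* means that there are $s\in A\cap B$ and $r>0$ such that the closed ball of centre $s$ and radius $r$ lies in $A$ or lies in $B$. Throughout, $\kappa$ is any number with
$$\kappa\ge \max\{1,\ \|z_0-s\|/r\}.$$

### Previous results

**Termination.** Spingarn [15] proved termination for strictly feasible systems of linear inequalities. Bauschke, Dao, Noll and Phan [4] proved it in finite dimensions when $A\cap\operatorname{int}B\neq\emptyset$, $A$ is affine and $B$ is locally polyhedral. They also treated a hyperplane and an epigraph. Bauschke and Dao [3] added further configurations, including a halfspace and an epigraph. Peña, Vera and Zuluaga [13] proved finite identification of maximum supports for a subspace and the orthant. Dao, Dressler, Liao and Roshchina [8] treated two locally polyhedral sets in the plane. To my knowledge, termination under Slater's condition was open for semidefinite feasibility, and even for two general polyhedra.

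**Rates.** Linear convergence is known under constraint qualifications [6, 14]. See [10] for recent local results in conic programming. An error bound $\operatorname{dist}(z,\operatorname{Fix}T)\le\Gamma\|z-Tz\|$ gives the factor $1-\Gamma^{-2}$ for the squared distance [13, Theorem 1]. Since $\Gamma$ can be of order $\kappa$ (Section 7), this gives no better than $O(\kappa^2\log(1/\varepsilon))$ steps for relative accuracy $\varepsilon$. For two subspaces the quadratic dependence on $\Gamma$ is real [2], and the usual remedy is to restart the method, as in [1]. Without a constraint qualification even strong convergence can fail [7].

### New results

**Theorem A.** *Suppose that one of $A,B$ is an affine subspace that meets the interior of the other. Then DR terminates from every starting point. If the subspace has codimension $d$, with $1\le d<\infty$, then DR terminates within $(2\kappa d)^{C}$ steps, where $C$ is an absolute constant.*

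**Theorem B.** *Let $A,B$ be any closed convex sets satisfying Slater's condition. Then $z_n$ converges strongly to some $c\in A\cap B$. With $\nu=\lceil24\kappa\rceil$, the following hold.*

1. *$\|z_{n+\nu}-c\|\le\frac12\|z_n-c\|$ for all $n$, and $\|z_0-c\|\le2\operatorname{dist}(z_0,A\cap B)$.*
2. *Unless DR terminates, $\|z_{n+2}-c\|/\|z_n-c\|\to0$. If moreover $\dim H<\infty$, then $\|z_{n+1}-c\|/\|z_n-c\|\to0$.*

**Theorem C.** *Suppose that $\dim H<\infty$ and Slater's condition holds. If at least one of $A,B$ coincides with a polyhedron near $c$, then DR terminates.*

**Proposition D (sharpness).**

1. *For a line and a half-plane, DR can need $\kappa/4$ steps to halve the distance to $A\cap B$. On the same instances, alternating projections need order $\kappa^2$ steps.*
2. *In Theorem A, DR can need $d$ steps even when $\kappa=2$.*
3. *There are two discs with overlapping interiors, and a starting point, for which DR does not terminate.*

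Thus the order of $\nu$ is optimal, the bound in Theorem A must grow at least linearly in each parameter, and Slater's condition alone does not imply termination. I have not optimized the exponent $C$. Section 8 gives consequences for semidefinite feasibility, Spingarn's method and the primal–dual hybrid gradient method.

The idea of testing nonnegative combinations of iterates against a linear functional comes from [15] and [4]. The proofs below are self-contained.

## 2. The global rate

Put
$$a_n=P_Az_n,\quad u_n=z_n-a_n,\quad b_n=P_B(a_n-u_n),\quad v_n=a_n-u_n-b_n.$$
Then
$$z_{n+1}=u_n+b_n=a_n-v_n,\qquad y_n:=z_n-z_{n+1}=u_n+v_n=a_n-b_n,\tag{1}$$
and the projection inequalities read
$$\langle u_n,x-a_n\rangle\le0\quad(x\in A),\qquad \langle v_n,x-b_n\rangle\le0\quad(x\in B).\tag{2}$$
The linear relations (1) alone give, for every $x\in H$,
$$\langle y_n,z_{n+1}-x\rangle=\langle u_n,a_n-x\rangle+\langle v_n,b_n-x\rangle.\tag{3}$$
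The left side is at most $\frac12(\|z_n-x\|^2-\|z_{n+1}-x\|^2)$. Hence $\|z_n-x\|$ is nonincreasing for $x\in A\cap B$.

Let $w_n=v_n$ if the Slater ball lies in $B$, and $w_n=-u_n$ otherwise. Applying (2) to all points of the ball gives
$$r\|w_n\|\le\langle y_n,z_{n+1}-s\rangle\le\tfrac12\big(\|z_n-s\|^2-\|z_{n+1}-s\|^2\big).\tag{4}$$
By (1),
$$\|u_{n+1}\|=\operatorname{dist}(z_{n+1},A)\le\|v_n\|,\qquad \|v_{n+1}\|=\operatorname{dist}(z_{n+1}-2u_{n+1},B)\le\|u_n\|+2\|u_{n+1}\|.$$
So for either choice of $w_n$,
$$\|u_{n+1}\|+\|v_{n+1}\|\le\|w_n\|+3\|w_{n+1}\|.\tag{5}$$
By (4) and (5), $\sum(\|u_n\|+\|v_n\|)<\infty$. Therefore $z_n,a_n,b_n$ converge strongly to one point $c\in A\cap B$. For $x\in A\cap B$ we have $\|c-x\|\le\|z_0-x\|$, so $\|z_0-c\|\le2\operatorname{dist}(z_0,A\cap B)$.

**In Sections 2–6 we translate so that $c=0$.** Write
$$D_n=\|z_n\|,\qquad e=-\frac{s}{\kappa r},\qquad \sigma_n=\langle y_n,z_{n+1}\rangle .$$
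Then $D_n$ is nonincreasing, $\|e\|\le1$, and $\sum_{j\ge n}\sigma_j\le D_n^2/2$. By nonexpansiveness, each of $a_n,u_n,b_n,v_n$ has norm at most $D_n$. Summing (4) gives
$$\sum_{j\ge n}\|w_j\|\le\frac{\|z_n-s\|^2-\|s\|^2}{2r}\le\kappa D_n.\tag{6}$$

**Proof of Theorem B(1).** By (2) and (3), $\langle u_j,a_k\rangle+\langle v_j,b_k\rangle\le\sigma_j$ for all $j,k$. The vector $z_{k+1}+w_k$ is $a_k$ when $w_k=v_k$, and is $b_k$ when $w_k=-u_k$. Since $a_k-b_k=y_k$, in both cases
$$\langle y_j,z_{k+1}+w_k\rangle\le\sigma_j+\langle w_j,y_k\rangle .$$
Sum over $j>k$, using $\sum_{j>k}y_j=z_{k+1}$:
$$\tfrac12D_{k+1}^2\le-\langle z_{k+1},w_k\rangle+\sum_{j>k}\langle w_j,y_k\rangle .$$
Now sum over $k\ge n$. The double series converges absolutely, and (6) gives
$$\tfrac12\sum_{k>n}D_k^2\le D_n\sum_{k\ge n}\|w_k\|+\sum_{j>n}\langle w_j,z_n-z_j\rangle\le3\kappa D_n^2 .$$
Hence $\nu D_{n+\nu}^2\le6\kappa D_n^2$, so $D_{n+\nu}\le D_n/2$. ∎

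We will use this in the form
$$D_{n+k}\le2^{-\lfloor k/\nu\rfloor}D_n.\tag{7}$$

## 3. Superlinear convergence

Assume that DR does not terminate. We prove that
$$z_{n+1}/D_n\rightharpoonup0\quad\text{weakly}.\tag{8}$$
By (5) and the first inequality in (4),
$$D_{n+1}\le4\sum_{j\ge n}\|w_j\|\le4\kappa\langle e,z_n\rangle+2D_n^2/r.\tag{9}$$
Thus (8) implies $D_{n+2}=o(D_n)$. In finite dimensions it says that $D_{n+1}=o(D_n)$. So (8) proves Theorem B(2).

**Proof of (8).** From any subsequence, extract by diagonalization a further subsequence $(n_i)$ such that $z_{n_i+k}/D_{n_i}$ has a weak limit $\bar z_k$ for every $k\ge0$, and likewise for $a,u,b,v,y$. It suffices to show that $\bar z_1=0$.

The limits satisfy (1). By (7) they decay geometrically, and by (9),
$$\|\bar z_{k+1}\|\le4\kappa\langle e,\bar z_k\rangle.\tag{10}$$
For $x\in A$, (2) gives $\langle u_n,x\rangle\le D_n^2$, so $\langle\bar u_j,x\rangle\le0$. Consequently $\langle\bar u_j,\bar a_k\rangle\le0$ for all $j,k$. In the same way $\langle\bar v_j,\bar b_k\rangle\le0$.

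The relations (1), and therefore (3), also hold for linear combinations. So for finitely supported weights $\lambda_k\ge0$,
$$\Big\langle\sum\lambda_k\bar y_k,\ \sum\lambda_k\bar z_{k+1}\Big\rangle\le0.\tag{11}$$

Let $\rho\in(1,\infty]$ be the radius of convergence of $\sum t^k\|\bar z_k\|$. Fix $n\ge0$ and $1<t<\rho$, and put $Z=\sum_{k>n}t^k\bar z_k$. By truncation, (11) applies to the weights $\lambda_k=t^{k+1}$, $k\ge n$. It gives $\langle t^{n+1}\bar z_n+(t-1)Z,Z\rangle\le0$, whence
$$(t-1)\|Z\|\le t^{n+1}\|\bar z_n\|.\tag{12}$$
Together with (10), this yields
$$\sum_{k\ge n+2}t^k\|\bar z_k\|\le4\kappa t\langle e,Z\rangle\le\frac{4\kappa t^2}{t-1}\,t^n\|\bar z_n\|.\tag{13}$$

We now use a self-improvement argument in the style of Datko [9]. Suppose $\rho<\infty$. By monotone convergence, (13) holds at $t=\rho$. The tails $S_n=\sum_{k\ge n}\rho^k\|\bar z_k\|$ are then finite and satisfy $S_{n+2}\le C'(S_n-S_{n+2})$ with $C'$ independent of $n$. So they decay geometrically, contradicting the definition of $\rho$.

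Hence $\rho=\infty$. Take $n=0$ and let $t\to\infty$ in (13). This gives $\bar z_k=0$ for $k\ge2$. Now (12) reads $(t-1)\|\bar z_1\|\le\|\bar z_0\|$ for all $t>1$, so $\bar z_1=0$. ∎

## 4. Termination for an affine subspace and a convex set

If $A$ is affine, then $R_A$ is an affine isometric involution fixing $A$, and $R_ATR_A=\frac12(I+R_AR_B)$; compare [5]. So the order of the sets is immaterial in Theorem A. In Sections 4 and 5 we therefore assume that $A$ is affine and the Slater ball lies in $B$.

Since $c=0$, the set $A$ is a linear subspace, and $e\in A$. Put $P=P_A$ and $Q=I-P$. We have $D_0\le2\kappa r$. After discarding the first $\nu\lceil\log_2(4\kappa)\rceil$ iterates, we may assume $D_0\le r/2$. Then $r\|v_j\|\le\langle v_j,b_j-s\rangle$ gives
$$\|v_j\|\le2\kappa\langle e,v_j\rangle.\tag{14}$$

Define
$$\alpha_k=\langle e,z_k\rangle,\qquad V_k=\sum_{j\ge k}v_j,\qquad Z_k=\sum_{j\ge k}a_j,\qquad X_k=\sum_{j\ge k}b_j .$$
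By (1), $Pv_j=a_j-a_{j+1}$, $Qv_j=-u_{j+1}$ and $b_j=a_{j+1}+u_{j+1}-u_j$. Hence
$$PV_k=a_k,\qquad QV_k=-\sum_{j>k}u_j,\qquad X_k=Z_{k+1}-u_k.\tag{15}$$
In particular $\alpha_k=\langle e,V_k\rangle$ is nonnegative and nonincreasing, and
$$\alpha_k\le D_k,\qquad \max\{\|a_k\|,D_{k+1}\}\le\sum_{j\ge k}\|v_j\|\le2\kappa\alpha_k.\tag{16}$$
From (7) and (16), with absolute implied constants,
$$\sum_{i\ge0}(i+1)D_{k+i}=O(\kappa^2D_k),\qquad \sum_{i\ge0}(i+1)\|a_{k+i}\|=O(\kappa^3\alpha_k).\tag{17}$$

**Proof of termination in Theorem A.** Suppose DR does not terminate. By (16), all $\alpha_k$ are positive and $V_k/\alpha_k$ is bounded. Let $g$ be its weak limit along a subsequence. Then $\langle e,g\rangle=1$.

For $x\in B$, (2) and (16) give $\langle V_k,x\rangle\le2\kappa\alpha_kD_k$. Thus $\langle g,x\rangle\le0$ for all $x\in B$. By (15),
$$0\ge\Big\langle g,\sum_{j>k}X_j\Big\rangle=\langle g,QV_k\rangle+\Big\langle g,\sum_{j\ge k+2}Z_j\Big\rangle .$$
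The last term is $O(\alpha_{k+2})$ by (17). By (8) and (16), $\alpha_{k+2}=o(D_{k+1})=o(\alpha_k)$. Dividing by $\alpha_k$ and passing to the limit gives $\|Qg\|^2\le0$, so $g\in A$.

It follows that $\langle g,V_k\rangle=\langle g,a_k\rangle=\langle g,b_{k-1}\rangle\le0$. In the limit $\|g\|^2\le0$, contradicting $\langle e,g\rangle=1$. ∎

## 5. The polynomial bound

Now let $\dim A^\perp=d<\infty$. Write $x\lesssim y$ if $x\le(2\kappa d)^Cy$ for an absolute constant $C$. Assume $z_{N+3}\ne0$. We must show that $N\lesssim1$.

Put
$$\beta_k=\|u_k\|+\|u_{k+1}\|+D_{k+2}.$$
Both $\alpha_k$ and $\beta_k$ are positive for $k\le N+1$. Steps 1–3 show that a long orbit contains a long stretch on which the decay rate varies within a bounded range. Step 4, a quantitative form of Section 3, shows that such a stretch must be short.

### Step 1. Inequalities between pairs of iterates

We use two standard packing estimates.

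**Lemma 1.** (a) *Suppose $\langle e,x_i\rangle\ge1$ and $\|x_i\|\le R$ for $1\le i\le n$, where $n\ge2R^2$. Then $\langle x_i,x_j\rangle\ge\frac12$ for some $i\ne j$.*

(b) *Among any $4d$ unit vectors in $\mathbb R^d$, two have inner product greater than $1/(2d)$.*

*Proof.* Part (a) follows by expanding $\|\sum x_i\|^2\ge n^2$.

For (b), suppose the Gram matrix $(g_{ij})$ of $n$ unit vectors has off-diagonal entries at most $\tau=1/(2d)$. Then $\sum_{i,j}(g_{ij}+1)(g_{ij}-\tau)<2n$. On the other hand $\sum g_{ij}\ge0$, and $\sum g_{ij}^2\ge n^2/d$ because the matrix has trace $n$ and rank at most $d$. So the same sum is at least $n^2/(2d)$, and $n<4d$. ∎

**Lemma 2.** *There are an integer $m\lesssim1$ and a number $\Lambda$ with $3\kappa\le\Lambda\lesssim1$ such that every set of $m$ indices in $\{1,\dots,N\}$ contains*

- *(I) a pair $k<j$ with $\alpha_j\alpha_k\le\Lambda\beta_{j+1}\beta_{k-1}$, and*
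- *(II) a pair $k<j$ with $\beta_j\beta_k\le\Lambda\alpha_{j-1}\alpha_{k+1}$.*

*Proof.* For $j\ge k+2$, (2), (7) and (16) give
$$\langle v_j,X_k\rangle\le\|v_j\|\Big((j-k)D_j+\sum_{i\ge j}D_i\Big),\qquad D_j\le2^{-\lfloor(j-k-2)/\nu\rfloor}\,2\kappa\alpha_{k+1}.$$
So there is an integer $L_0$ with $2\le L_0\lesssim1$ such that
$$\langle v_j,X_k\rangle\le\frac{\|v_j\|\alpha_{k+1}}{8\kappa}\qquad(j\ge k+L_0).\tag{18}$$
Choose $m\lesssim1$ so that any $m$ indices contain at least $8\kappa^2+4d+1$ with mutual gaps at least $L_0+2$. We work with these separated indices.

(I) Let $\zeta_k=\langle e,Z_k\rangle\ge\alpha_k$. By (16), $\|Z_k\|\le2\kappa\zeta_k$. Lemma 1(a) gives $k<j$ with $\langle Z_j,Z_k\rangle\ge\zeta_j\zeta_k/2$.

Let $W=\sum_{i\ge j}V_i$. By (15) and (17), $PW=Z_j$ and $\|QW\|\lesssim\beta_{j+1}$. Since $W$ is a nonnegative combination of the $v_i$ with $i\ge j$, (14) and (18) give
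$$\langle Z_j,Z_k\rangle-\langle QW,u_{k-1}\rangle=\langle W,X_{k-1}\rangle\le\tfrac14\langle e,W\rangle\alpha_k\le\tfrac14\zeta_j\zeta_k .$$
Hence $\alpha_j\alpha_k\le\zeta_j\zeta_k\le4\|QW\|\|u_{k-1}\|\lesssim\beta_{j+1}\beta_{k-1}$.

(II) We always have $\beta_j\le3D_j\le6\kappa\alpha_{j-1}$. If an index $k$ other than the largest satisfies $\beta_k\le3D_{k+2}$, then $\beta_k\le6\kappa\alpha_{k+1}$, and we pair $k$ with the largest index.

Otherwise at least $4d$ of the indices $k$ have some $k'\in\{k,k+1\}$ with $\beta_k\le3\|u_{k'}\|$. Lemma 1(b), applied in $A^\perp$, gives $k<j$ with $\beta_j\beta_k\le18d\langle u_{j'},u_{k'}\rangle$. By (15)–(18),
$$\langle u_{j'},u_{k'}\rangle=\langle v_{j'-1},X_{k'}\rangle-\langle v_{j'-1},Z_{k'+1}\rangle\lesssim\alpha_{j'-1}\alpha_{k'+1}\le\alpha_{j-1}\alpha_{k+1}.\qquad∎$$

### Step 2. A combinatorial lemma

A *block* is a set of consecutive integers. The oscillation of a function on a block is its maximum minus its minimum.

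**Lemma 3.** *Let $h:\{0,\dots,N\}\to\mathbb R$. Label the two parity classes of $\{1,\dots,N\}$ as I and II, in either order. Suppose that*

- *any $m$ indices of class I contain $k<j$ with $h(k-1)\le h(j)+1$;*
- *any $m$ indices of class II contain $k<j$ with $h(j-1)\le h(k)+1$.*

*Then the following hold.*

(a) *Among pairwise disjoint blocks with at least three points each, fewer than $16m^4$ have oscillation greater than $4m+3$.*

(b) *A block with oscillation at most $4m+3$ contains at most $16m^2$ indices $k\ge1$ with $h(k-1)-h(k)>2$.*

*Proof.* Say that $k$ *jumps over* $\ell\in\mathbb R$ if $h(k-1)>\ell+1$ and $h(k)\le\ell$. By the hypotheses, fewer than $2m$ indices jump over any given $\ell$. An index as in (b) jumps over $\lceil h(k)\rceil$, which takes at most $4m+4$ values on the block. This proves (b).

For (a), we first claim: if $p<q$, $h(p)>\ell$ and $h(q)\le\ell-2m$, then some index in $(p,q]$ jumps over one of $\ell-1,\dots,\ell-2m$.

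Suppose not. For $1\le i\le2m$, let $k_i$ be the first index after $p$ with $h(k_i)\le\ell-i$. Then $\ell-i<h(k_i-1)\le\ell-i+1$, so $p+2\le k_1<k_2<\cdots$. For even $i$, let $k_i'$ be the index of class I in $\{k_i-1,k_i\}$. These $m$ indices are strictly increasing, and for even $i<j$,
$$h(k_j')+1\le\ell-j+2\le\ell-i<h(k_i'-1).$$
This contradicts the first hypothesis and proves the claim.

Consequently there are fewer than $4m^2$ disjoint intervals $[p,q]$ as in the claim. Pairing successive blocks, we obtain:

$(*)$ For each $\ell$, fewer than $8m^2$ disjoint blocks carry both a value $>\ell$ and a value $\le\ell-2m$.

Now suppose that $16m^4$ blocks violate (a). Assign to each the real interval $[\min h-1,\max h+1]$. If this interval contains $x$, then the block is of the type in $(*)$ for $\ell=x+2m+1$ or for $\ell=x-2$. So each $x$ lies in fewer than $16m^2$ of the intervals.

Colouring the intervals greedily from left to right, we find $m^2$ that are pairwise disjoint. By the Erdős–Szekeres theorem, $m$ of these move monotonically as the blocks advance in time. Each block contains a pair $k-1,k$ with $k$ of either prescribed class. If the intervals move downward, the first hypothesis fails. If they move upward, the second fails. ∎

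### Step 3. A long regular block

For $\pi\in\{0,1\}$, let $x_k^\pi=\alpha_k$ if $k\equiv\pi\pmod 2$, and $x_k^\pi=\beta_k$ otherwise. Put
$$h^\pi(k)=\log_\Lambda(x^\pi_{k+1}/x^\pi_k).$$
By Lemma 2, $h^\pi$ satisfies the hypotheses of Lemma 3, with class I given by $k\equiv\pi$.

We may assume $N\ge10^5m^6$. Take $32m^4$ disjoint blocks in $\{1,\dots,N\}$, each with $\lfloor N/(32m^4)\rfloor$ points. On one of them both $h^0$ and $h^1$ have oscillation at most $4m+3$. Delete from it the at most $32m^2$ indices described in Lemma 3(b) for $h^0$ or $h^1$. The longest remaining block $J_0$ satisfies $N\lesssim|J_0|$ and
$$\beta_k\le\Lambda\sqrt{\alpha_{k-1}\alpha_{k+1}}\qquad(k\in J_0).\tag{19}$$

Let $\mu_k=\max(x_k^0,x_k^1)=\max(\alpha_k,\beta_k)$. By (16), $\mu_k/3\le D_k\le3\kappa\mu_k$. Also $\log_\Lambda(\mu_{k+1}/\mu_k)$ lies between $h^0(k)$ and $h^1(k)$. There are two cases.

- If the convex hulls of $h^0(J_0)$ and $h^1(J_0)$ meet, this logarithm has oscillation at most $8m+6$ on $J_0$.
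- If they are disjoint, $x_k^0/x_k^1$ is monotone. The logarithm then equals a single $h^\pi$ on a block with at least $(|J_0|-1)/2$ points.

In either case there are a block $J\subseteq J_0$ with $N\lesssim|J|$, a real number $\theta$, and $K$ with $1\le K\lesssim1$, such that
$$\theta\le\log(D_k/D_{k+1})\le\theta+K\qquad(k\in J).\tag{20}$$

### Step 4. The regular block is short

Put $\delta=1/(1000\Lambda^2)$ and $\eta=\delta/(41\kappa)$. Choose a multiple $L\lesssim1$ of $\nu$ such that $\eta(1+\eta)^{L-1}\ge6$ and $2^{-L/\nu}\le\eta$.

A *peak* is a triple $(p,q,t)$ with $p<q$ in $J$, $\log t\in[\theta,\theta+K]$, $t\ge1+1/(40\kappa)$, and
$$t^pD_p+t^qD_q\le\eta M,\qquad\text{where } M=\sum_{p<k<q}t^kD_k .$$

**Peaks are frequent.** Suppose $k\pm L\in J$ and no peak has $[p,q]\subseteq[k-L,k+L]$. By (7) and (20), $t=(D_{k-L}/D_{k+L})^{1/(2L)}$ satisfies both requirements on $t$. So the sums $M_i=\sum_{|l-k|<i}t^lD_l$ obey $M_{i+1}-M_i>\eta M_i$ for $1\le i\le L$. Hence
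$$2t^k\sqrt{D_{k-L}D_{k+L}}=M_{L+1}-M_L>\eta(1+\eta)^{L-1}t^kD_k\ge6t^kD_k,$$
which implies
$$\log(D_{k-L}/D_k)-\log(D_k/D_{k+L})>2.$$
Both logarithms lie in $[L\theta,L\theta+LK]$. So this cannot occur for $\lceil LK\rceil$ successive centres $k,k+L,k+2L,\dots$. Every block in $J$ with more than $L(\lceil LK\rceil+2)$ points therefore contains a peak.

**A vector for each peak.** Given a peak, put $\gamma=t-1$, so that $t/\gamma\le41\kappa$. Define
$$\xi=\frac1M\sum_{p<k<q}t^kz_k,\qquad \hat v=\frac1M\sum_{k=p}^{q-1}t^{k+1}v_k,\qquad \hat b=\frac1M\sum_{k=p}^{q-1}t^{k+1}b_k .$$
By (16) and (19),
$$t^kD_k\le2\kappa t^k\alpha_k+\tfrac\Lambda2\big(t^{k-1}\alpha_{k-1}+t^{k+1}\alpha_{k+1}\big).$$
Summing over $p<k<q$ gives $M\le2\Lambda\sum_{k=p}^qt^k\alpha_k\le2\Lambda M(\langle e,\xi\rangle+\eta)$. Thus
$$\|\xi\|\le1,\qquad\langle e,\xi\rangle\ge1/(4\Lambda).\tag{21}$$

Let $z^-=t^pz_p/M$ and $z^+=t^qz_q/M$, so that $\|z^-\|+\|z^+\|\le\eta$. From $v_k=Pz_k-z_{k+1}$ and $b_k=z_{k+1}-Qz_k$ we get
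$$\hat v=tP(\xi+z^-)-(\xi+z^+),\qquad \hat b=\xi+z^+-tQ(\xi+z^-).$$
Hence $P\hat v/\gamma$ and $P\hat b$ are within $\delta$ of $P\xi$, while $-Q\hat v$ and $-Q\hat b/\gamma$ are within $\delta$ of $Q\xi$.

**Separated peaks are few.** Consider a second peak, marked by primes, with $p'\ge q+L$ and $|\gamma'/\gamma-1|\le\delta$. The approximations just obtained give
$$\frac{\langle\hat v',\hat b\rangle}{\gamma}=\frac{\gamma'}{\gamma}\Big\langle\frac{P\hat v'}{\gamma'},P\hat b\Big\rangle+\Big\langle Q\hat v',\frac{Q\hat b}{\gamma}\Big\rangle\ge\langle\xi',\xi\rangle-8\delta .$$
For $j\ge p'$ and $k<q$, (2), (3) and (7) give
$$\langle v_j,b_k\rangle\le\sigma_j\le D_jD_{j+1}\le\eta D_kD_{j+1}.$$
Summing with the weights that define $\hat v'$ and $\hat b$ yields $\langle\hat v',\hat b\rangle\le\eta t(1+\eta)^2\le2\delta\gamma$. Therefore
$$\langle\xi',\xi\rangle\le10\delta<1/(32\Lambda^2).\tag{22}$$

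Now take any family of peaks whose intervals $[p,q]$ have mutual gaps at least $L$. All the numbers $\log\gamma$ lie in $[\theta-\log(41\kappa),\theta+K]$. Divide this interval into $\lesssim1$ cells of length at most $\delta/2$. By (21), (22) and Lemma 1(a) applied to the vectors $4\Lambda\xi$, each cell accounts for fewer than $32\Lambda^2$ peaks. So the family has $\lesssim1$ members.

Since peaks are frequent, $|J|\lesssim1$, and hence $N\lesssim1$. This completes the proof of Theorem A. ∎

## 6. One polyhedral set: proof of Theorem C

Return to the setting of Section 2, with $\dim H<\infty$, and suppose that DR does not terminate. Let $\mathcal T_A,\mathcal T_B$ be the tangent cones at $0$, and $\mathcal N_A,\mathcal N_B$ the normal cones. Limits of positive multiples of $a_n$ and $b_n$ lie in $\mathcal T_A$ and $\mathcal T_B$ respectively. By (2), limits as $n\to\infty$ of positive multiples of $u_n$ and $v_n$ lie in $\mathcal N_A$ and $\mathcal N_B$.

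Consider the cones
$$F=\mathcal T_A\cap\mathcal N_B,\qquad G=\mathcal N_A\cap(-\mathcal T_B),$$
which also appear in [8]. By polarity they are orthogonal. Since $z_{n+1}=o(D_n)$, (1) shows that every cluster point $(a,u)$ of $(a_n,u_n)/D_n$ lies in $F\times G$.

Near $0$, the polyhedral set is given by finitely many homogeneous linear inequalities. A normal vector at a nearby point is a nonnegative combination of the normals of the active constraints. It is therefore normal at $0$, and orthogonal to every point with the same active constraints.

**Case 1: $A$ is polyhedral near $0$.** For large $n$ we have $u_n\in\mathcal N_A$, so
$$\langle g,z_{n+1}\rangle=\langle g,u_n\rangle+\langle g,b_n\rangle\le0\qquad(g\in F).\tag{23}$$
For a cluster point $(a,u)$, taking $g=a$ gives $\|a\|^2=\langle a,a+u\rangle\le0$. So all cluster points of $z_n/D_n$ lie in $G$.

Let $\lambda_n=\|a_n\|+\|v_n\|\ge D_{n+1}>0$. Pass to a subsequence on which the active constraints at $a_n$ are constant and $(a_n,v_n)/\lambda_n\to(a',v')$. Then $\zeta=a'-v'=\lim z_{n+1}/\lambda_n$ lies in $G$, so
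$$\|\zeta\|^2=\langle\zeta,a'\rangle+\langle-\zeta,v'\rangle\le0.$$
Thus $g:=a'=v'$ lies in $F$ and has norm $\frac12$. Along the subsequence $\langle g,u_n\rangle=0$, so $\langle g,z_n\rangle/\lambda_n\to\frac14$. This contradicts (23).

**Case 2: $B$ is polyhedral near $0$.** For large $n$ we have $v_n\in\mathcal N_B$, so
$$\langle g,z_{n+1}\rangle=\langle g,a_n\rangle+\langle-g,v_n\rangle\le0\qquad(g\in G).\tag{24}$$
Taking $g=u$ shows that all cluster points of $z_n/D_n$ lie in $F$.

Let $\lambda_n=\|u_n\|+\|b_n\|\ge D_{n+1}$. Pass to a subsequence on which the active constraints at $b_n$ are constant and $(u_n,b_n)/\lambda_n\to(u',b')$. Then $\zeta=u'+b'=\lim z_{n+1}/\lambda_n$ lies in $F$, so $\|\zeta\|^2=\langle\zeta,u'\rangle+\langle\zeta,b'\rangle\le0$.

Thus $g:=u'=-b'$ lies in $G$ and has norm $\frac12$. Along the subsequence $\langle g,v_n\rangle=0$. Since $z_n=u_n+v_n+z_{n+1}$, we get $\langle g,z_n\rangle/\lambda_n\to\frac14$. This contradicts (24). ∎

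## 7. Sharpness: proof of Proposition D

**(1)** For $0<\varphi<\pi/2$, let $A=\mathbb R\times\{0\}$, $B=\{(x,y):x\sin\varphi\le y\cos\varphi\}$ and $z_0=(1,0)$. With $s=(-1,0)$ and $r=\sin\varphi$ we may take $\kappa=2/\sin\varphi$.

Here $\operatorname{dist}(z_0,A\cap B)=1$ and $\|z_1-z_0\|=2/\kappa$. Step lengths are nonincreasing because $T$ is nonexpansive. Hence $\operatorname{dist}(z_n,A\cap B)\ge1-2n/\kappa$. Alternating projections give $(P_AP_B)^nz_0=((1-4/\kappa^2)^n,0)$.

**(2)** Let $d\ge2$, $H=\mathbb R\times\mathbb R^d$ and $A=\mathbb R\times\{0\}$. Choose $q_0,\dots,q_{d-1}\in\mathbb R^d$ so that $\langle q_j,q_k\rangle$ equals $2d$ if $j=k$, equals $0$ if $|j-k|=1$, and equals $-2$ otherwise. This is possible because that matrix is diagonally dominant, hence positive definite.

For small $\varepsilon>0$ put $z_k=\varepsilon^k(1,q_k)$, and for $0\le k\le d-2$ put
$$b_k=\varepsilon^k(\varepsilon,\ \varepsilon q_{k+1}-q_k),\qquad v_k=\varepsilon^k(1-\varepsilon,\ -\varepsilon q_{k+1}).$$
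Then
$$\langle v_j,b_k\rangle=\varepsilon^{j+k+1}\big(1+\langle q_{j+1},q_k\rangle+O(\varepsilon)\big).$$
This is negative for $k<j$, equals $\varepsilon^{2j+1}(1+O(\varepsilon))$ for $k=j$, and is $O(\varepsilon^{2j+2})$ for $k>j$. So every $b_k$ lies in the polyhedron
$$B=\{x:\langle v_j,x-b_j\rangle\le0\text{ for }0\le j\le d-2\}.$$
Since $R_Az_k=b_k+v_k$, we have $P_BR_Az_k=b_k$ and $Tz_k=z_{k+1}$. As $z_{d-1}\notin A$, termination takes at least $d$ steps.

Finally, for every $\lambda>0$, $B$ contains a ball of radius $(1-O(\varepsilon))\lambda$ about $(-\lambda,0)$. For large $\lambda$ this allows $\kappa=2$.

**(3)** Let $A$ and $B$ be the closed unit discs centred at $(0,-1)$ and $(-1,0)$. For small $\varepsilon>0$ let
$$W=\{(x,y):0<x\le\varepsilon,\ \tfrac23\le y/x\le\tfrac32\}.$$
For $z=(x,y)\in W$ we have $z\notin A$ and $R_Az\notin B$. Expanding the two radial projections gives, with uniform errors $O(x^3)$,
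$$P_Az=(x-xy,\ -x^2/2),\qquad P_BR_Az=(-y^2/2,\ -y-x^2+xy).$$
Writing $\lambda=y/x$ for the slope, we obtain
$$Tz=x^2\big(\lambda-\lambda^2/2,\ \lambda-\tfrac12\big)+O(x^3).$$
For small $\varepsilon$, the first coordinate of $Tz$ lies in $(0,x/2]$. The slope of $Tz$ is $\frac38+O(x)<\frac23$ when $\lambda=\frac23$, and is $\frac83+O(x)>\frac32$ when $\lambda=\frac32$.

Start from the segment $I_0=W\cap\{x=\varepsilon\}$. The intermediate value theorem gives nested compact segments $I_n$ such that $T^n(I_n)\subseteq W$ and $T^n$ sends the endpoints of $I_n$ to points of slopes $\frac23$ and $\frac32$. The orbit of any $z_0\in\bigcap_nI_n$ stays in $W$, so it never enters $A\cap B$. Neither do the points $P_Az_n$, whose first coordinates are positive. ∎

## 8. Consequences

**Conic feasibility.** Apply DR to $d$ linear equations and a closed convex cone whose interior contains a solution. By Theorem A, it finds an exact solution, in exact arithmetic, within $(2\kappa d)^C$ steps. The dimension of the cone does not otherwise enter the bound. For semidefinite feasibility with a positive definite solution $S$, one may take $\kappa=\max\{1,\|z_0-S\|_F/\lambda_{\min}(S)\}$.

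**Many sets.** Spingarn's method for $C_1\cap\dots\cap C_M$ is DR applied to the diagonal of $H^M$ and the product $C_1\times\dots\times C_M$ [4, Section 4.1]. By Theorem A, it terminates for *every* finite family of closed convex sets whose intersection has nonempty interior. This was proved for halfspaces in [15] and for polyhedra in [4].

**The primal–dual hybrid gradient method.** Let $C_1,C_2$ be closed convex sets and $\Phi$ a linear map with $\|\Phi\|\le1$. To find $x\in C_1$ with $\Phi x\in C_2$, this method iterates
$$x_{n+1}=P_{C_1}(x_n-\Phi^*\lambda_n),\qquad \lambda_{n+1}=(I-P_{C_2})\big(\lambda_n+\Phi(2x_{n+1}-x_n)\big).$$
Following [12], put $E=[\Phi\ \ (I-\Phi\Phi^*)^{1/2}]$, so that $EE^*=I$. Then $z_n=(x_n,0)-E^*\lambda_n$ is a DR orbit for $A=C_1\times\{0\}$ and $B=E^{-1}(C_2)$, with $a_n=(x_{n+1},0)$ and $v_n=E^*\lambda_{n+1}$.

If $\Phi(C_1)$ meets $\operatorname{int}C_2$, then Slater's condition holds and Theorem B applies. The method then terminates if $C_1$ is affine, or if the spaces are finite-dimensional and one of $C_1,C_2$ is polyhedral.
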